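# A short proof that Serrin's theorem fails for contractible domains of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruiz, Sicbaldi and Wu constructed contractible domains of $\mathbb S^d$, other than geodesic balls, in which $-\varepsilon\Delta U+U-U^p=0$ has a positive solution with zero Dirichlet data and constant Neumann data. Their domains are close to the complement of a small ball, and $p$ is subcritical. We give a short, self-contained proof of their theorem. It works for every $p>1$ and near every ball larger than a hemisphere.

## 1. Introduction

On the unit sphere $\mathbb S^d$, $d\ge2$, consider the overdetermined problem
$$
-\varepsilon\Delta U+U-U^p=0,\quad U>0\quad\text{in }\Omega,\qquad U=0,\quad \partial_\nu U=\text{const}\quad\text{on }\partial\Omega. \tag{1}
$$

### Known results

Serrin [12] proved that a smooth bounded Euclidean domain carrying a positive solution of such a problem is a ball. Kumaresan and Prajapat [8] proved the same for domains whose closure lies in an open hemisphere. Espinar and Mazet [4] proved it for all simply connected domains of $\mathbb S^2$, for a class of nonlinearities that does not include $U^p-U$. Fall, Minlend and Weth [5] found nontrivial, noncontractible domains for the torsion equation.

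Ruiz, Sicbaldi and Wu [11, Theorems 1.1 and 2.1] showed that rigidity fails even for contractible domains. For $1<p<\frac{d+2}{d-2}$ ($p>1$ if $d=2$) and every sufficiently small $k>0$, they solved (1) in nontrivial domains bifurcating from the complement of a ball of radius $k$.

Theirs is the only proof I know of. It treats (1) as a perturbation of a Euclidean exterior problem. It needs uniqueness and nondegeneracy of the radial exterior solution, the spectral analysis of Ros, Ruiz and Sicbaldi [10], the Gidas–Spruck estimates, and the convergence of several eigenvalue problems as $k\to0$. It then applies Krasnoselskii's theorem to a Dirichlet-to-Neumann operator.

### The result

Let $(t,\theta)\in[0,\pi)\times\mathbb S^{d-1}$ be geodesic polar coordinates about the north pole $N$, and let $B_R=\{t<R\}$. The group $G=O(d-1)\times O(1)$ acts on $\theta$. The $G$-invariant functions on $\mathbb S^{d-1}$ have an orthogonal basis $Y_0,Y_2,Y_4,\dots$, where $Y_j$ is the zonal spherical harmonic of degree $j$. For $d=2$ it is the cosine of $j$ times the angle.

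**Theorem 1.** *Let $d\ge2$, $p>1$, $\pi/2<R<\pi$ and $0<\alpha<1$. There is $M>1$ such that the following holds for every sufficiently large even $\ell$. For every sufficiently small $s>0$ there are*
$$
\varepsilon_s\in\big[(M\ell)^{-2},\,(M/\ell)^{2}\big]\qquad\text{and}\qquad h_s=sY_\ell+O(s^2)\ \text{ in }C^{2,\alpha}(\mathbb S^{d-1})
$$
*such that (1), with $\varepsilon=\varepsilon_s$, has a solution $U_s\in C^{2,\alpha}(\overline{\Omega_s})$ in*
$$\Omega_s=\{t<R+h_s(\theta)\}.$$
*The domain $\Omega_s$ is contractible and is not a geodesic ball.*

Here is the result in the form used in [11]. Let $\mathbb S^d(k)$ be the sphere of radius $1/k$. Let $D_{1+v}$ be the set of its points at distance less than $1+v(\theta)$ from the south pole.

**Corollary 2.** *Let $d\ge2$, $p>1$ and $0<k<\pi/2$. There are numbers $\lambda_j\to\lambda_*>0$ and nonconstant functions $v_j\to0$ in $C^{2,\alpha}(\mathbb S^{d-1})$ such that (1), with $\varepsilon=\lambda_j$, has a $C^{2,\alpha}$ solution on $\mathbb S^d(k)\setminus D_{1+v_j}$. None of the sets $D_{1+v_j}$ is a geodesic ball.*

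*Proof.* Apply Theorem 1 with $R=\pi-k$ and a fixed $\ell$. Choose $s_j\to0$ so that $\varepsilon_{s_j}$ converges. Dilate by $1/k$, and put $\lambda_j=\varepsilon_{s_j}/k^2$ and $v_j=-h_{s_j}/k$. ∎

This contains Theorems 1.1 and 2.1 of [11].

### What is new

The main contribution is the proof, which uses none of the ingredients of [11] listed above. It also gives a stronger statement in three respects.

- The exponent $p$ may be critical or supercritical.
- The unspecified small threshold for $k$ becomes $\pi/2$. By [8], no larger threshold is possible.
- Each ball $B_R$ with $\pi/2<R<\pi$ has infinitely many bifurcation values of $\varepsilon$, since $\ell$ can be arbitrarily large.

We keep the ball fixed and take $\varepsilon$ small, so we do not claim that our solutions coincide with those of [11].

The proof has three steps. An energy estimate gives a two-parameter family of radial solutions with a single hump (§2). Since the derivative of such a solution changes sign only once, at most one angular mode of degree $\ge2$ can be degenerate (§3). The problem then reduces to two scalar equations in the two parameters (§4). No nondegeneracy of a Dirichlet problem is needed.

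Besides textbook ODE and elliptic theory, we use only Tietze's extension theorem and the planar **Poincaré–Miranda theorem** [9]: two continuous functions on a closed rectangle have a common zero if the first has opposite signs on the two vertical sides and the second has opposite signs on the two horizontal sides.

Several ideas have precedents, although no result from these papers is used. Radial layer solutions on large caps were studied by Brezis and Peletier [3] and by Bandle and Wei [2]. Symmetry breaking from layer solutions appears in Ambrosetti, Malchiodi and Ni [1]. The Robin quadratic form of §3 is the one in [10, 11]. Encoding the domain and the solution in one unknown is a variant of the hodograph method [7]; compare also [6].

**Notation.** Put $n=d-1$, $\varepsilon=m^{-2}$, and
$$
f(u)=|u|^{p-1}u-u,\qquad F(u)=\frac{|u|^{p+1}}{p+1}-\frac{u^2}{2}\ge-\frac12,\qquad \delta=p^{-1/(p-1)}\in(0,1).
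$$
The function $f$ is $C^1$, convex on $[0,\infty)$, and negative and decreasing on $(0,\delta]$. Fix
$$\pi/2<b<R_0<R<R_1<\pi.$$
In §§2–3, the positive constants $c,C$ depend only on $d$, $p$ and these radii.

## 2. Radial solutions

Radial solutions satisfy
$$
u''+n\cot t\;u'+m^2f(u)=0,\qquad u'(0)=0. \tag{2}
$$
This initial value problem is well posed, as one sees from the Volterra form
$$u'(t)=-m^2\sin^{-n}t\int_0^t f(u(x))\sin^n x\,dx.$$
The energy $E=\frac12u'^2+m^2F(u)$ satisfies
$$
E'=-n\cot t\;u'^2. \tag{3}
$$
If $0\le u(0)\le\delta$, then $E\le0$ on $[0,\pi/2]$. On $[\pi/2,\pi)$ the function $(2E+m^2)\sin^{2n}t$ is nonincreasing, because $u'^2\le2E+m^2$. So $u$ exists on $[0,\pi)$, and
$$
|u|\le C,\qquad |u'|\le Cm\qquad\text{on }[0,R_1]. \tag{4}
$$

We label solutions by the time $\tau$ at which they first reach the level $\delta$. For $q=(\tau,m)\in[R_0,R]\times[1,\infty)$, consider
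$$
\Delta u+m^2f(u)=0,\quad 0\le u\le\delta\quad\text{in }B_\tau,\qquad u=\delta\quad\text{on }\partial B_\tau .
$$
A solution exists, since $0$ is a subsolution and $\delta$ is a supersolution. It is unique, since $f$ decreases on $[0,\delta]$. Hence it is radial. Continue it to $[0,\pi)$ by (2), and call it $u_q$. The Volterra form gives $u_q(0)>0$ and $u_q'>0$ on $(0,\tau]$.

By uniqueness and compactness, $u_q(0)\in[0,\delta]$ depends continuously on $q$. By the equation, $u_q$ then depends continuously on $q$ in $C^3(\overline{B_{R_1}})$, and in $C^\infty$ on compact sets where it is positive.

**Lemma 3.** *There is $m_0$ such that, for $m\ge m_0$, the function $u_q$ has a first zero $r(q)$, and*
$$
\tau<r(q)\le\tau+Cm^{-1/2},\qquad u_q'(r(q))<0 .
$$
*Moreover, $u_q'$ has exactly one zero in $(0,r(q)]$.*

*Proof.* Write $u=u_q$. We first show that the energy is positive from time $\tau$ on.

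In $B_\tau$ we have $\Delta u\ge(1-\frac1p)m^2u$. Fix $\kappa>0$ with $\kappa^2+d\kappa\le1-\frac1p$. The function $W=\delta e^{\kappa m(\cos\tau-\cos t)}$ satisfies
$$
\Delta W=(\kappa^2m^2\sin^2t+d\kappa m\cos t)\,W\le(1-\tfrac1p)m^2W .
$$
The maximum principle gives $u\le W$ in $B_\tau$. For large $m$ it follows that
$$
u(b)\le e^{-cm},\qquad u(\tau)-u(\tau-1/m)\ge c .
$$
By Cauchy–Schwarz, the second inequality gives $\int_b^\tau u'^2\,dt\ge cm$. By (3), for large $m$ and all $t\ge\tau$,
$$
E(t)\ge E(\tau)\ge-\tfrac12m^2u(b)^2+n|\cot b|\int_b^\tau u'^2\,dt\ge cm .
$$

Let $J=[\tau,r)$ be the maximal subinterval of $[\tau,R_1)$ starting at $\tau$ on which $u>0$. Let $\beta>1$ be the positive zero of $F$. On $J$ we have:

- where $u\le\beta$, $\ u'^2\ge2E\ge cm$;
- where $u\ge\beta$, $\ (u'\sin^nt)'=-m^2f(u)\sin^nt\le-cm^2$.

Thus every critical point in $J$ is a strict local maximum, so there is at most one. Consequently $J$ consists of at most two intervals of the first kind and at most one of the second. The former have length $O(m^{-1/2})$. The latter has length $O(m^{-1})$, by (4).

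Hence $r\le\tau+Cm^{-1/2}<R_1$ for large $m$. Therefore $u(r)=0$, and $u'(r)<0$ because $E(r)>0$. Since $u'>0$ on $(0,\tau]$, the last assertion follows. ∎

The zero $r(q)$ is simple, so $r$ is continuous. After increasing $m_0$, we have
$$
r(R_0,m)<R<r(R,m)\qquad\text{for all }m\ge m_0. \tag{5}
$$

## 3. The linearized problem

In this section $m\ge m_0$ and $r(q)=R$. Thus $u=u_q$ solves (1) in $B:=B_R$. Define
$$
Lw=-\Delta w-m^2f'(u)w,\qquad \mathcal Bw=(\partial_tw+n\cot R\;w)\big|_{\partial B}.
$$
Differentiating (2), and evaluating (2) at $t=R$, gives
$$
Lu'+\frac{n}{\sin^2t}\,u'=0\quad\text{on }(0,R],\qquad \mathcal Bu'=0. \tag{6}
$$

We separate variables in the Robin eigenvalue problem $Lw=\sigma w$, $\mathcal Bw=0$. Put $d\omega=\sin^nt\,dt$ and $\mu_j=j(j+n-1)$. Spherical harmonics of degree $j\ge1$ lead to the quadratic form
$$
Q_j(\phi)=\int_0^R\Big[\phi'^2+\Big(\frac{\mu_j}{\sin^2t}-m^2f'(u)\Big)\phi^2\Big]d\omega+n\cot R\,\sin^nR\;\phi(R)^2
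$$
in $L^2(d\omega)$. Its domain is
$$\mathcal H=\Big\{\phi:\int_0^R\big(\phi'^2+\phi^2/\sin^2t\big)\,d\omega<\infty\Big\}.$$
By the boundary condition and ODE uniqueness, eigenfunctions of $Q_j$ do not vanish at $R$, and its eigenvalues are simple. Let $\sigma_j(q)$ be the lowest one. It is strictly increasing in $j$.

**Lemma 4.**

*(a) If $\sigma_\ell(q)=0$, then $0$ is not an eigenvalue of $Q_j$ for any $j\ge2$ with $j\ne\ell$.*

*(b) There is $M>1$, independent of $q$ and $\ell$, such that $\sigma_\ell(q)>0$ if $m\le\ell/M$, and $\sigma_\ell(q)<0$ if $m\ge M\ell$.*

*Proof.* (a) Let $t_0$ be the only zero of $u'$ in $(0,R]$. If $\phi\in\mathcal H$ vanishes near $0$ and near $t_0$, write $\phi=u'\psi$. Then
$$\phi'^2=u'^2\psi'^2+u''(u'\psi^2)'.$$
Integrating by parts and using (6) and $\mu_1=n$, we get
$$
Q_1(\phi)=\int_0^Ru'^2\psi'^2\,d\omega\ge0 .
$$
By cutting off, such $\phi$ are dense in the hyperplane $\{\phi\in\mathcal H:\phi(t_0)=0\}$. By min–max, the second eigenvalue of $Q_1$ is nonnegative. So the second eigenvalue of $Q_j$ is positive for $j\ge2$. The first one, $\sigma_j$, is nonzero for $j\neq\ell$ by strict monotonicity.

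(b) By (4) and the trace inequality, $\sigma_\ell\ge\ell^2-Cm^2$. This proves the first claim.

For the second, take $\phi=(u-\delta)^+$. It is nonzero and supported in $[\tau,R)$, where $\sin t\ge\sin R$. Testing (2) with $\phi$ gives $\int\phi'^2d\omega=m^2\int f(u)\phi\,d\omega$. By convexity,
$$f(u)-f'(u)(u-\delta)\le f(\delta)<0.$$
Since $\phi\le C$, we obtain
$$
Q_\ell(\phi)\le\big(m^2f(\delta)+C\ell^2\big)\int_0^R\phi\,d\omega .
$$
This is negative when $m\ge M\ell$ and $M$ is large. ∎

## 4. Proof of Theorem 1

Fix an even $\ell\ge Mm_0$. Constants may now also depend on $\ell$ and $\alpha$. Define the compact sets
$$
P=[R_0,R]\times[\ell/M,\,M\ell],\qquad Z=\{q\in P:r(q)=R\},
$$
and write $\sigma=\sigma_\ell$. This is a continuous function on $Z$.

### Step 1. One unknown for the domain and the solution

By compactness, there is a neighbourhood of $R$ on which $u_q'<0$ for all $q\in Z$. Choose a smooth cutoff $\chi(t)\in[0,1]$, supported in that neighbourhood and equal to $1$ near $R$. A subscript $G$ denotes $G$-invariant functions. Put
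$$
X=C^{2,\alpha}_G(\overline B),\qquad V=C^{0,\alpha}_G(\overline B)\times\big(C^{1,\alpha}_G(\partial B)/\mathbb R\big).
$$
For $q\in Z$, $u=u_q$ and small $z\in X$, define
$$
\Phi_z(t,\theta)=\big(t+\chi(t)z(t,\theta),\,\theta\big),\qquad \hat u_z=u+(1-\chi)z .
$$
Thus $z$ moves the graph of $u$ horizontally near the boundary and vertically in the interior.

The map $\Phi_z$ is a $C^{2,\alpha}$ diffeomorphism from $\overline B$ onto the closure of $\Omega=\{t<R+z(R,\theta)\}$. On the support of $1-\chi$ in $\overline B$ we have $u\ge c>0$. Hence $U=\hat u_z\circ\Phi_z^{-1}$ is positive in $\Omega$ and vanishes on $\partial\Omega$.

Let $g_z$ be the pullback of the round metric by $\Phi_z$, and set
$$
\mathcal F(q,z)=\left(-\Delta_{g_z}\hat u_z-m^2f(\hat u_z),\ \ u'(R)\,\frac{\sqrt{1+|\nabla_\theta z|^2/\sin^2(R+z)}}{1+\partial_tz}\,\bigg|_{\partial B}\right)\in V .
$$
The second entry is $(\partial_\nu U)\circ\Phi_z$, taken modulo constants. So **if $\mathcal F(q,z)=0$, then $U$ solves (1) in $\Omega$.**

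We have $\mathcal F(q,0)=0$. The map $\mathcal F$ is smooth in $z$, and its $z$-derivatives are continuous in $(q,z)$. This holds for all $p>1$ and all $\alpha$, because $f(\hat u_z)$ depends on $z$ only where $u\ge c$.

To compute $A_q=D_z\mathcal F(q,0)$, put
$$
\rho=1-\chi-\chi u'>0\quad\text{on }\overline B .
$$
The function $u\circ\Phi_{sz}$ solves the equation exactly in the metric $g_{sz}$, and
$$\hat u_{sz}=u\circ\Phi_{sz}+s\rho z+o(s)\quad\text{in }C^2(\overline B).$$
So the first entry of $\mathcal F$ has derivative $L(\rho z)$. The second has derivative $-u'(R)\partial_tz$, which equals $\mathcal B(\rho z)$ by (6). Therefore
$$
A_qz=\big(L(\rho z),\ \mathcal B(\rho z)\big). \tag{7}
$$

In terms of $z$, this is a Neumann problem for the operator
$$L(\rho z)=-\rho\Delta z-2\rho'\partial_tz+(L\rho)z.$$
Its coefficients belong to $C^1(\overline B)$ and depend continuously on $q$. Indeed, near $\partial B$ we have $\rho=-u'$ and $L\rho=nu'/\sin^2t$, and elsewhere $u$ is smooth. By Schauder theory, the Neumann problem is Fredholm of index $0$. Since we factor out the constants, $A_q:X\to V$ has index $1$.

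### Step 2. Reduction to a scalar equation

Let $\phi_q$ be the first eigenfunction of $Q_\ell$, normalized by $\phi_q(R)=\rho(R)$. Put
$$w_q=\phi_qY_\ell,\qquad \zeta_q=w_q/\rho.$$
The function $\zeta_q$ solves $L(\rho\zeta_q)=\sigma(q)\rho\zeta_q$ with zero Neumann data, so $\zeta_q\in X$ by Schauder theory. It depends continuously on $q$ in $X$, because the eigenvalue is simple. Moreover,
$$
A_q\zeta_q=\sigma(q)\,(w_q,0),\qquad \zeta_q(R,\cdot)=Y_\ell . \tag{8}
$$
Define
$$
X_0=\Big\{y\in X:\ y(N)=0,\ \int_{\mathbb S^{d-1}}y(R,\theta)Y_\ell(\theta)\,d\theta=0\Big\},
$$
$$
T_q:X_0\times\mathbb R\to V,\qquad T_q(y,\gamma)=A_qy-\gamma\,(w_q,0).
$$
Since $X_0$ has codimension $2$, the operator $T_q$ has index $1-2+1=0$.

**Claim.** *If $\sigma(q)=0$, then $T_q$ is invertible.*

Suppose $T_q(y,\gamma)=0$, and put $w=\rho y$. By (7), $Lw=\gamma w_q$ and $\mathcal Bw=a$ for some constant $a$. Green's formula gives
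$$\gamma\int_Bw_q^2=-a\int_{\partial B}w_q=0,$$
so $\gamma=0$. Now expand $w$ in the harmonics $Y_0,Y_2,Y_4,\dots$

- The coefficient of $Y_0$ is a regular radial solution of $Lw=0$ that vanishes at $N$. It is zero by uniqueness for the initial value problem. In particular, $a=0$.
- The coefficient of $Y_j$, for $j\ge2$ and $j\ne\ell$, is zero by Lemma 4(a).
- The coefficient of $Y_\ell$ vanishes at $R$, because $y\in X_0$. So does its derivative, by the Robin condition. Hence it is zero.

Thus $T_q$ is injective, which proves the claim.

By compactness, there is $\eta>0$ such that $T_q$ has a uniformly bounded inverse on
$$
K=\{q\in Z:|\sigma(q)|\le\eta\}.
$$
Write $\mathcal F(q,z)=A_qz+\mathcal R(q,z)$. For small $z$ we have $\|\mathcal R\|\le C\|z\|^2$ and $\|D_z\mathcal R\|\le C\|z\|$. For $q\in K$ and small $s>0$, the map
$$
(y,\gamma)\longmapsto-T_q^{-1}\mathcal R(q,s\zeta_q+y)
$$
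is therefore a contraction of the closed ball of radius $s$ in $X_0\times\mathbb R$, uniformly in $q$. Its fixed point $(y_s(q),\gamma_s(q))$ is continuous in $q$. By (8), it satisfies
$$
\mathcal F\big(q,\,s\zeta_q+y_s(q)\big)=\big(s\sigma(q)+\gamma_s(q)\big)(w_q,0),\qquad \|y_s(q)\|+|\gamma_s(q)|\le Cs^2 . \tag{9}
$$

### Step 3. Choice of the two parameters

By Lemma 4(b), $\sigma>0$ on $Z\cap\{m=\ell/M\}$ and $\sigma<0$ on $Z\cap\{m=M\ell\}$. Use Tietze's theorem to extend $\sigma$ continuously, first to these two sides of $P$ with the same strict signs, and then to all of $P$. Likewise, extend $\gamma_s$ from $K$ to $P$, keeping $|\gamma_s|\le Cs^2$.

Consider on $P$ the two continuous functions
$$
r-R\qquad\text{and}\qquad s\sigma+\gamma_s .
$$
By (5), the first has opposite signs on the sides $\tau=R_0$ and $\tau=R$. For small $s$, the second has opposite signs on the sides $m=\ell/M$ and $m=M\ell$. By the Poincaré–Miranda theorem, they have a common zero $q_s=(\tau_s,m_s)$.

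The first equation says that $q_s\in Z$. The second gives $|\sigma(q_s)|\le Cs\le\eta$ for small $s$, so $q_s\in K$. Thus (9) applies, and
$$z_s=s\zeta_{q_s}+y_s(q_s)$$
satisfies $\mathcal F(q_s,z_s)=0$. By Step 1 and (8), we obtain a $C^{2,\alpha}$ solution of (1) in $\Omega_s=\{t<R+h_s(\theta)\}$, with
$$
\varepsilon_s=m_s^{-2},\qquad h_s=z_s(R,\cdot)=sY_\ell+O(s^2).
$$

The domain $\Omega_s$ is star-shaped about $N$, hence contractible. It is $G$-invariant, and $G$ fixes only the two poles. If it were a geodesic ball, its centre would therefore be a pole, and $h_s$ would be constant. For small $s>0$ this contradicts the expansion of $h_s$. ∎
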